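\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\mc}{\mathcal}
\newcommand{\ol}{\overline}
\newcommand{\vtheta}{\vartheta}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\an}{\mathrm{an}}
\newcommand{\nd}{\mathrm{nd}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}

\title{A short construction of the Berkovich compactifications of buildings of quasi-reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

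\begin{document}

\maketitle

\begin{abstract}
Let $G$ be a quasi-reductive group over a local field $k$. We give a short proof of Chanfi's theorem on the compactification of the Bruhat-Tits building of $G$ inside the Berkovich spaces $(G/P)^{\an}$, where $P$ is a pseudo-parabolic subgroup. To each point of an apartment we attach a bounded group generated by discs, and we send the point to the supremum seminorm of that group. This replaces the use of parahoric models, of functoriality under ramified extensions, and of a density argument.

The boundary is read off from a single formula, without the theory of polyhedral compactifications. Its description needs one correction: as for reductive groups, a stratum is in general only a factor of the building of a Levi subgroup. We show that no other choice of map avoids this.
\end{abstract}

\tableofcontents

\section*{Introduction}

The purpose of this article is to give a short proof that the Bruhat-Tits building of a quasi-reductive group can be compactified inside the analytified pseudo-flag varieties of the group, and to determine the resulting boundary.

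A smooth connected affine group $G$ over a field $k$ is \textit{quasi-reductive} when its $k$-split unipotent radical $\mc R_{us,k}(G)$ is trivial. Over imperfect fields this class is much larger than that of reductive groups. Its members still have root systems, root groups and a Bruhat decomposition, with pseudo-parabolic subgroups in the role of parabolic ones \cite[Appendix C.2]{CGP}. For $k$ a non-archimedean local field, Solleveld \cite{Sol} attached to $G$ an affine building $\mc B(G,k)$, and Lourenço \cite{Lou} rebuilt it along the lines of \cite{BT2}.

The idea of compactifying a building by mapping it to an analytic flag variety is due to Berkovich \cite[Chapter 5]{Ber} for split groups. Rémy, Thuillier and Werner \cite{RTW} developed it for all reductive groups, and Chanfi \cite{Cha} extended it to quasi-reductive groups, for which $(G/P)^{\an}$ need not be compact. To our knowledge, \cite{Cha} is the only earlier treatment of the quasi-reductive case.

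To state the result, let $\Delta$ be the relative Dynkin diagram of $G$ and let $J\subset\Delta$ be the type of a pseudo-parabolic subgroup $P$. The group $P$ is \textit{of non-degenerate type} if $J$ contains no connected component of $\Delta$. A pseudo-parabolic subgroup $Q$ is \textit{$J$-relevant} if its type has the form $I\sqcup(J\cap I^\perp)$, where no connected component of $I$ lies in $J$. The building of $Q/\mc R_{us,k}(Q)$ is a product indexed by the connected components of the type of $Q$. We write $\mc B_J(Q/\mc R_{us,k}(Q),k)$ for the product of the factors whose component does not lie in $J$.

\begin{thmx}\label{main}
Let $G$ be a quasi-reductive group over a local field $k$, and let $P$ be a pseudo-parabolic subgroup of type $J$.
\begin{enumerate}
\item There is a continuous $G(k)$-equivariant map $\vtheta_P:\mc B(G,k)\to(G/P)^{\an}$.
\item The closure $\ol{\mc B}_P$ of its image is compact and, as a $G(k)$-space, depends only on the conjugacy class of $P$. The map $\vtheta_P$ is a homeomorphism onto its image if and only if $P$ is of non-degenerate type.
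\item There is a partition
$$\ol{\mc B}_P=\bigsqcup_{Q\ J\text{-relevant}}\Sigma(Q)$$
into locally closed strata, such that the closure of each stratum is a union of strata and $g\Sigma(Q)=\Sigma(gQg^{-1})$ for $g\in G(k)$. The stabiliser of $\Sigma(Q)$ in $G(k)$ is $Q(k)$, and $\Sigma(Q)$ is $Q(k)$-equivariantly homeomorphic to $\mc B_J(Q/\mc R_{us,k}(Q),k)$.
\end{enumerate}
\end{thmx}

This is the main theorem of \cite{Cha}, with two differences. First, part 3 is proved for every $P$, degenerate or not. Second, the strata are given in \cite{Cha} as the full buildings $\mc B(Q/\mc R_{us,k}(Q),k)$. The two statements agree when $P$ is minimal. In general the subscript $J$, which is present in the reductive case \cite[Introduction, Theorem 2]{RTW}, cannot be dropped: the Appendix shows that the statement without it fails for $\SL_3$, whatever map is used.

The proof in \cite{Cha} first establishes the functoriality of buildings under finite separable extensions. It then uses parahoric models to define a map at the points that become special over such an extension, proves that these points are dense, and extends the map by continuity. Finally it compares the closure of the image with a polyhedral compactification of Charignon \cite{Char} and identifies the façades of the latter. We need none of these steps, and we do not reprove the functoriality theorem or the comparison.

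Our starting point is the following. Let $S$ be a maximal split torus, with apartment $A$, and let $K/k$ be an extension with value group $\RR_{>0}$. No building of $G$ over $K$ is available, but $S(K)$ acts transitively on $A$ by translations. For $x\in A$, let $H_x\subset G(K)$ be generated by the elements $t^{-1}ut$, where $t\in S(K)$ and $u$ is a $k$-point of a root group fixing $tx$. The one substantial step is to prove that $H_x$ is bounded. This can be checked in the reductive quotient of $G_K$, where it comes down to locating one Bruhat cell. Since $H_x$ is generated by discs through the identity, the seminorm
$$f\longmapsto\sup_{h\in H_x}|f(h)|$$
is multiplicative, and so defines a point of $G^{\an}$. The equivariance of this construction is formal, and so is an explicit formula for it on $A$. That formula still makes sense at infinity, where it yields the building and all its boundary strata by one and the same argument.

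Several ideas are borrowed. The passage through $G^{\an}$, the use of large extensions, and the combination of a formula on the big cell with the Cartan decomposition come from \cite{Ber,RTW,Cha}. The varieties $Y_\Theta$ that separate our strata are the analogues of the osculatory varieties of \cite{RTW}. Proposition \ref{prop:integral} is a variant of the quasi-split descent of \cite[\S4.2]{BT2} and \cite{Rou}, and the rescaling in Lemma \ref{lem:radical} is folklore. Proposition \ref{prop:sup} imitates the classical connectedness argument for groups generated by irreducible varieties \cite[\S2.2]{Bor}, and is close to the maximum principle for generically stable groups in \cite[\S6]{HR}.

\subsection*{Structure of the article}

Section \ref{sect:bounded} introduces the groups $H_x$ and proves that they are bounded. Section \ref{sect:map} deduces a map from the building to $G^{\an}$. Section \ref{sect:flag} projects it to $(G/P)^{\an}$ and computes it on an apartment. Section \ref{sect:strata} describes the closure of the image and completes the proof of Theorem \ref{main}. The Appendix contains the example of $\SL_3$.

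\subsection*{Notations and preliminaries}

We list here what is used about $G$ and its building. No result of \cite{Cha} or \cite{RTW} enters the proofs.

\subsubsection*{Fields and analytic spaces}
\begin{itemize}
\item We fix a complete algebraically closed valued extension $K/k$ with $|K^\times|=\RR_{>0}$, such that every $k$-automorphism of $\ol k\subset K$ extends to an isometric automorphism of $K$. The completed algebraic closure of $\ol k(X_r)_{r>0}$, with the Gauss norm $|X_r|=r$, will do. We write $K^\circ$ for the valuation ring and $\Gamma$ for the group of isometric $k$-automorphisms of $K$. The residue field of $K$ is algebraically closed.
\item A set of $K$-points of an affine variety is \textit{bounded} if every regular function is bounded on it.
\item For $Y$ affine over $k$, the space $Y^{\an}$ consists of the multiplicative seminorms on $k[Y]$ extending $|\cdot|$, with the topology of pointwise convergence \cite{Ber}. Such a seminorm \textit{lies over} the point of $Y$ given by its kernel. For any separated variety $Y$, the space $Y^{\an}$ is Hausdorff and there is a projection $Y_K^{\an}\to Y^{\an}$. If $G$ acts on $Y$, then $G(K)$ acts on $Y_K^{\an}$, and the action $G(k)\times Y^{\an}\to Y^{\an}$ is continuous.
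\end{itemize}

\subsubsection*{Algebraic groups}
For the following, see \cite[\S2.1 and Appendix C.2]{CGP}.
\begin{itemize}
\item $S$ is a maximal split torus of $G$, with centraliser $Z$ and normaliser $N$. The root system $\Phi$ has basis $\Delta$, positive roots $\Phi^+$, non-divisible roots $\Phi_{\nd}$ and Weyl group $W=N(k)/Z(k)$. For $a\in\Phi_{\nd}$, the root group $U_a$ is an affine space as a variety, and its Lie algebra has weights $a$ and possibly $2a$.
\item For $\Theta\subset\Delta$, choose a cocharacter $\lambda_\Theta$ of $S$ that pairs to zero with $\Theta$ and positively with $\Delta\setminus\Theta$. Put $P_\Theta=P_G(\lambda_\Theta)$, $L_\Theta=Z_G(\lambda_\Theta)$ and $R_\Theta=U_G(\lambda_\Theta)$. Then $P_\Theta=L_\Theta\ltimes R_\Theta$ and $R_\Theta=\mc R_{us,k}(P_\Theta)$, and $L_\Theta$ is quasi-reductive with simple roots $\Theta$. We set $B=P_\emptyset$.
\item For any cocharacter $\lambda$ of $S$, the group $U_G(-\lambda)$ is, as a variety, the product of its root groups, and the multiplication map $U_G(-\lambda)\times P_G(\lambda)\to G$ is an open immersion.
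\item Each pseudo-parabolic subgroup is $G(k)$-conjugate to exactly one $P_\Theta$, and $\Theta$ is its \textit{type}. The pair $(B(k),N(k))$ is a Tits system. Thus the $P_\Theta(k)$ are the subgroups of $G(k)$ containing $B(k)$, and they are self-normalising and pairwise non-conjugate.
\item The minimal nontrivial isotropic perfect smooth connected normal subgroups of $G$ are generated by the root groups of the irreducible components of $\Phi$ \cite[Proposition C.2.32]{CGP}. Hence $P$ is of non-degenerate type exactly when it contains none of them, which is the definition in \cite{Cha}.
\end{itemize}

\subsubsection*{Buildings}
Let $V=(X_*(S)\otimes\RR)/\Phi^\perp$, and define $\nu:S(K)\to V$ by $\langle a,\nu(t)\rangle=\log|a(t)|$ for $a\in\Phi$. This map is onto. The building $\mc B=\mc B(G,k)$ is that of a valued root datum in $G(k)$. The facts below belong to its construction; see \cite[\S\S6.2, 7.3, 7.4, 7.6]{BT1}, \cite[\S3]{Sol} and \cite[Théorème 1.1]{Lou}.
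\begin{enumerate}
\item[(B1)] The apartment $A$ of $S$ is an affine space under $V$. The group $N(k)$ acts continuously on it by affine maps, with linear parts given by $W$, and $t\in S(k)$ acts as the translation by $\nu(t)$. The group $Z(k)/S(k)$ is compact. We fix a special vertex $o\in A$, and we set $tx=x+\nu(t)$ for all $t\in S(K)$.
\item[(B2)] For $u\in U_a(k)\setminus\{1\}$, there is a unique element $m(u)=u'uu''$ of $N(k)$ with $u',u''\in U_{-a}(k)$. It acts on $A$ as a reflection with linear part $s_a$. Its fixed hyperplane, the \textit{wall of $u$}, is also fixed pointwise by $u'$ and $u''$. The points of $A$ fixed by $u$ form the closed half-space, bounded by this wall, on which $a$ is bounded below. The stabiliser $U_{a,x}$ of $x\in A$ in $U_a(k)$ is compact and open.
\item[(B3)] The stabiliser $G(k)_x$ of $x\in A$ is generated by $N(k)_x$ and the $U_{a,x}$, and $\mc B$ is glued from $G(k)\times A$. Consequently, an $N(k)$-equivariant map $\phi$ from $A$ to a $G(k)$-set extends uniquely to a $G(k)$-equivariant map on $\mc B$ as soon as each $U_{a,x}$ fixes $\phi(x)$. Any two points of $\mc B$ lie in a translate of $A$. Since $\mc B$ is locally finite, a map that is continuous on each translate of $A$ is continuous.
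\item[(B4)] We have $G(k)=G(k)_xN(k)B(k)$ for all $x\in A$ (Iwasawa decomposition). There is a compact set $C\subset G(k)$ such that
$$\mc B=C\cdot\{x\in A:\langle a,x-o\rangle\ge0\text{ for all }a\in\Delta\}.$$
This is the Cartan decomposition, $G(k)_o$ being compact modulo a central torus that acts trivially.
\item[(B5)] The apartment $A_\Theta$ of $\mc B_\Theta=\mc B(L_\Theta,k)$ is the quotient of $A$ by the annihilator of $\Theta$ in $V$. It carries the induced action of $N(k)\cap L_\Theta(k)$, its groups $U_{a,x}$ are the same as for $G$, and the image of $o$ is special. If $I$ is a union of connected components of $\Theta$, then $\mc B_\Theta=\mc B_I\times\mc B_{\Theta\setminus I}$. The group $L_\Theta(k)$ acts on each factor, extending the action of $L_I(k)$ on $\mc B_I$, and the first projection extends $A_\Theta\to A_I$.
\item[(B6)] There is a finite unramified extension $k_1/k$ over which $G$ is quasi-split, with a maximal $k_1$-split torus $S_1\supset S$ and an affine map $x\mapsto x_1$ from $A$ to the apartment of $S_1$. Its linear part is induced by $S\subset S_1$, and $U_{a,x}$ lies in the group generated by the $U_{b,x_1}$, where $b$ runs over the non-divisible roots of $S_1$.
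\end{enumerate}
Fact (B6) is the unramified descent by which $\mc B$ is defined in \cite[Corollaire 2.3, Lemme 4.8, Théorème 4.9]{Lou}. It is stated there over the maximal unramified extension, and one takes for $k_1$ a splitting field of the torus provided by Lemme 4.8.

\section{Bounded subgroups attached to the points of an apartment}\label{sect:bounded}

In this section, we attach a subgroup of $G(K)$ to each point of $A$ and prove that it is bounded.

\begin{defn}
For $x\in A$, let $H_x$ be the subgroup of $G(K)$ generated by
$$E_x=\bigcup_{a\in\Phi_{\nd}}\ \bigcup_{t\in S(K)}t^{-1}U_{a,tx}\,t.$$
\end{defn}

\subsection{Formal properties}

Call \textit{disc in $H_x$} a morphism $\gamma:\mathbb A^1_K\to G_K$ such that $\gamma(0)=1$ and $\gamma(K^\circ)\subset H_x$.

\begin{lem}\label{lem:formal}
Let $x\in A$.
\begin{enumerate}
\item We have $U_{a,x}\subset H_x$, and $gH_xg^{-1}=H_{gx}$ for $g$ in $N(k)$ or in $S(K)$.
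\item The set $E_x$ is bounded and stable under inversion.
\item Each element of $E_x$ is $\gamma(1)$ for some disc $\gamma$ in $H_x$.
\item We have $G(k)\subset H_xB(K)$.
\end{enumerate}
\end{lem}

\begin{proof}
1. This is immediate from the definition.

2. Write $S(K)=S(k)\Omega$ with $\Omega$ bounded. The group $t^{-1}U_{a,tx}t$ is unchanged when $t$ is multiplied by an element of $S(k)$, so we may restrict to $t\in\Omega$. The points $tx$ then stay in a bounded part of $A$. Hence, for each $a$, the groups $U_{a,tx}$ lie in a single compact group $U_{a,y}$, and $E_x$ is bounded. Being a union of groups, it is stable under inversion.

3. Let $v=t^{-1}ut$ with $u\in U_{a,tx}$. The map $\gamma(\tau)=a^\vee(\tau)\,v\,a^\vee(\tau)^{-1}$ extends to $\mathbb A^1_K$, with $\gamma(0)=1$ and $\gamma(1)=v$. For $0<|\tau|\le1$, we have $\gamma(\tau)=t'^{-1}ut'$ with $t'=t\,a^\vee(\tau)^{-1}$. As $\langle a,t'x-tx\rangle\ge0$, the element $u$ fixes $t'x$, so $\gamma(\tau)\in E_x$.

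4. Given $a\in\Phi_{\nd}$, choose $u\in U_a(k)\setminus\{1\}$, and $t\in S(K)$ such that $tx$ lies on the wall of $u$. By (B2), the three factors of $m(u)=u'uu''$ fix $tx$. So $t^{-1}m(u)t$ lies in $H_x\cap N(K)$, and it represents $s_a$. Since these reflections generate $W$, we get $N(k)\subset H_xZ(K)$. Now $N(k)_x$ permutes the $U_{a,x}$, so (B3) gives $G(k)_xN(k)\subset H_xN(k)$, and (B4) concludes.
\end{proof}

\subsection{Discarding the unipotent radical}

Let $\ol G$ be the quotient of $G_K$ by its unipotent radical. It is a split reductive $K$-group. We write $\ol g$ for the image in $\ol G(K)$ of $g\in G(K)$.

\begin{lem}\label{lem:radical}
Let $H\subset G(K)$ be generated by a bounded set $E=E^{-1}$. If the image of $H$ in $\ol G(K)$ is bounded, then so is $H$.
\end{lem}

\begin{proof}
Embed $G_K$ in $\GL(F_1\oplus\dots\oplus F_n)$ as a group of block upper triangular matrices whose diagonal blocks $F_i$ are irreducible representations. These factor through $\ol G$, so $H$ acts on each $F_i$ through a bounded group. It therefore preserves an ultrametric norm $\|\cdot\|_i$ on $F_i$, for instance the supremum of the $H$-translates of a standard norm.

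Choose $c\ge1$ bounding the operator norms of the off-diagonal blocks of all elements of $E$, and put $\|v\|=\max_ic^i\|v_i\|_i$. For this norm, every element of $E$ has operator norm at most $1$. The same is then true of every element of the group $H$, which is thus bounded.
\end{proof}

\subsection{The quasi-split case}

Assume in this subsection that $G$ is quasi-split, which means that $Z$ is nilpotent. Then $Z$ has a unique maximal torus $T$. It is a maximal torus of $G$, defined over $k$ and normalised by $N$, and $S$ is its maximal split subtorus. We identify $S_K$ and $T_K$ with their images in $\ol G$.

The centraliser of $S$ in $\ol G$ is the image of $Z_K$. It is reductive and nilpotent, hence equal to $T$. So every element of the root system $\ol\Phi$ of $(\ol G,T)$ restricts on $S$ to an element of $\Phi$, and $S\subset T$ induces a linear map
$$\iota:V\to\ol V=(X_*(T)\otimes\RR)/\ol\Phi^\perp.$$
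The group $\Gamma$ acts semilinearly on $\ol G$. It stabilises $T$ and fixes $\ol g$ for each $g\in G(k)$.

A \textit{Chevalley model} will be a reductive $K^\circ$-group scheme with generic fibre $\ol G$, in which $T$ extends to a split maximal torus. By the existence and isomorphism theorems \cite[Exposés XXIII and XXV]{SGA3}, such models exist and form a single orbit under conjugation by $T(K)$. The stabiliser of each is $\{t:|\alpha(t)|=1\text{ for all }\alpha\in\ol\Phi\}$. Since $|K^\times|=\RR_{>0}$, the Chevalley models form an affine space $\ol A$ under $\ol V$. The groups $N(k)$ and $\Gamma$ act on $\ol A$ by affine maps, and the two actions commute.

\begin{lem}\label{lem:models}
There is an affine map $x\mapsto\mc G_x$ from $A$ to $\ol A^{\,\Gamma}$, with linear part $\iota$, such that $\ol g\,\mc G_x\,\ol g^{-1}=\mc G_{gx}$ for $g$ in $N(k)$ or in $S(K)$.
\end{lem}

\begin{proof}
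The affine maps $A\to\ol A$ with linear part $\iota$ form an affine space $\mc E$ under $\ol V$, and all of them are $S(K)$-equivariant. Letting $\Gamma$ act trivially on $A$, we get an affine action of $\Gamma\times N(k)$ on $\mc E$. We need a fixed point.

The group $Z(k)$ acts on $\mc E$ by translations, through a continuous homomorphism $Z(k)/S(k)\to\ol V$. This is trivial because its source is compact. Next, $\ol G$ descends to a finite extension $k'/k$ that splits $T$, and some Chevalley model descends to the valuation ring of $k'$. So the finite-index subgroup of $\Gamma$ fixing $k'$ acts trivially on $\ol A$. Thus $\Gamma\times N(k)$ acts on $\mc E$ through a finite group, and the barycentre of an orbit is fixed.
\end{proof}

The next proposition is the heart of the construction.

\begin{prop}\label{prop:integral}
If $x\in A$ and $u\in U_{a,x}$, then $\ol u\in\mc G_x(K^\circ)$.
\end{prop}

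\begin{proof}
We may assume that $\ol u\ne1$. Let $M$ be the centraliser in $\ol G$ of the largest subtorus of $S$ killed by $a$. Its roots are the $\alpha\in\ol\Phi$ whose restriction to $S$ is a multiple of $a$. Call $\alpha$ positive when this multiple is positive, and let $M^+$ and $M^-$ be the corresponding maximal unipotent subgroups of $M$. They contain the images of $U_a$ and $U_{-a}$ respectively.

\textit{Step 1: The only $\Gamma$-invariant elements of the Weyl group of $M$ are $1$ and the longest element $w_0$.} The group $\Gamma$ permutes the simple roots of $M$, and the sums over its orbits are linearly independent elements of $X^*(T)^\Gamma$. Restriction to $S$ is injective on $X^*(T)^\Gamma$, because $S$ is the maximal split subtorus of $T$. All these sums restrict to multiples of $a$, so there is only one orbit. Now an invariant element $w\ne1$ makes some simple root negative, hence all of them, and so $w=w_0$.

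\textit{Step 2: Reduction at a critical point.} Let $D=\{y\in A:\ol u\in\mc G_y(K^\circ)\}$. Write $\ol u=\prod_\alpha x_\alpha(c_\alpha)$, where $\alpha$ runs over the positive roots of $M$ and the $x_\alpha$ parametrise the root groups of $\mc G_o$. By $S(K)$-equivariance,
$$y\in D\iff|c_\alpha|\le e^{\langle\alpha|_S,\,y-o\rangle}\text{ for all }\alpha.$$
Hence $D$ is a closed half-space of the form $\{\langle a,y-o\rangle\ge c\}$. Fix $y$ on its boundary. It suffices to prove that $y$ lies on the wall of $u$, for $D$ is then the set of points of $A$ fixed by $u$.

Let $\mc M\subset\mc G_y$ be the Levi subgroup scheme with generic fibre $M$. One of the inequalities above is an equality at $y$, so the reduction of $\ol u\in\mc M(K^\circ)$ is a nontrivial element of the positive unipotent subgroup of the special fibre. In the Bruhat decomposition relative to the negative Borel subgroup, it therefore lies in the cell of some $w\ne1$. The group $\Gamma$ preserves $\mc M$, its torus and this Borel subgroup, and it fixes $\ol u$. So it fixes $w$, and $w=w_0$ by Step 1.

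\textit{Step 3: Conclusion.} The cell of $w_0$ is an open subscheme of $\mc M$, and $K^\circ$ is a local ring, so $\ol u$ is a $K^\circ$-point of this cell. Thus $\ol u\in M^-(K)\,n\,M^-(K)$ for some $n\in\mc M(K^\circ)$ normalising $T$. By (B2) we also have $\ol u\in M^-(K)\,\ol{m(u)}\,M^-(K)$, and $\ol{m(u)}\in M(K)$ normalises $T$. Uniqueness in the Bruhat decomposition of $M(K)$ gives $\ol{m(u)}=n\in\mc G_y(K^\circ)$.

It follows that $\mc G_{m(u)y}=\mc G_y$, that is, $\iota(m(u)y-y)=0$. But $m(u)y-y$ is a real multiple of $a^\vee$, and $\iota(a^\vee)\ne0$ because $M$ has at least one root. So $m(u)y=y$, as required.
\end{proof}

\subsection{The general case}

\begin{thm}\label{thm:bounded}
For every $x\in A$, the group $H_x$ is bounded.
\end{thm}

\begin{proof}
By (B6), the group $H_x$ is contained in the group $H_{x_1}$ attached to $G_{k_1}$ and $S_1$, with the same field $K$. We may therefore assume that $G$ is quasi-split. For $u\in U_{a,tx}$, Lemma \ref{lem:models} and Proposition \ref{prop:integral} give
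$$t^{-1}\ol u\,t\in t^{-1}\mc G_{tx}(K^\circ)\,t=\mc G_x(K^\circ).$$
So the image of $H_x$ in $\ol G(K)$ lies in the bounded group $\mc G_x(K^\circ)$. Lemma \ref{lem:formal}(2) and Lemma \ref{lem:radical} finish the proof.
\end{proof}

\section{From bounded subgroups to points of \texorpdfstring{$G^{\an}$}{Gan}}\label{sect:map}

In this section, we use the groups $H_x$ to define a continuous map $\vtheta:\mc B\to G^{\an}$.

\subsection{The supremum seminorm}

\begin{prop}\label{prop:sup}
For $x\in A$, the formula $|f(\eta_x)|=\sup_{h\in H_x}|f(h)|$ defines a point $\eta_x\in G_K^{\an}$. It is invariant under left and right translation by $H_x$, and $g\eta_xg^{-1}=\eta_{gx}$ for $g$ in $N(k)$ or in $S(K)$.
\end{prop}

\begin{proof}
The supremum is finite by Theorem \ref{thm:bounded}. For a finite sequence $\gamma=(\gamma_1,\dots,\gamma_n)$ of discs in $H_x$, set
$$\|f\|_\gamma=\sup_{\tau\in(K^\circ)^n}|f(\gamma_1(\tau_1)\cdots\gamma_n(\tau_n))|.$$
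As the residue field of $K$ is infinite, this is the Gauss norm of a polynomial in $\tau$, so $\|\cdot\|_\gamma$ is multiplicative. Since discs pass through $1$, the seminorm of a concatenation dominates the seminorms of its two parts. By Lemma \ref{lem:formal}(2) and (3), the supremum of this directed family is $f\mapsto|f(\eta_x)|$, which is therefore multiplicative too. The invariance is clear, and the last assertion is Lemma \ref{lem:formal}(1).
\end{proof}

\subsection{Decomposing by weights}

Let $Y$ be a smooth connected subgroup of $G$ normalised by $S$. We write $f=\sum_\chi f_\chi$ for the decomposition of $f\in k[Y]$ into weight vectors, with the convention $f_\chi(t^{-1}yt)=\chi(t)f_\chi(y)$. The ring $k[Y]$ injects into its completion at $1$, whose graded ring is the symmetric algebra of $\mathrm{Lie}(Y)^*$. So the weights of $k[Y]$ form the monoid generated by the opposites of the weights of $\mathrm{Lie}(Y)$. In particular, they lie in $\ZZ\Phi$.

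\begin{lem}\label{lem:weights}
Let $(\zeta_x)_{x\in A}$ be points of $Y_K^{\an}$ such that $t\zeta_xt^{-1}=\zeta_{tx}$ for all $t\in S(K)$. Then, for $f\in k[Y]$,
$$|f(\zeta_x)|=\max_\chi|f_\chi(\zeta_o)|\,e^{-\langle\chi,x-o\rangle}.$$
\end{lem}

\begin{proof}
Let $\chi_1,\dots,\chi_n$ be the weights occurring in $f$. They induce distinct, hence linearly independent, characters of the group of points of $S$ over the residue field of $K$. So there are $t_1,\dots,t_n\in S(K^\circ)$ such that the matrix $(\chi_i(t_j))$ is invertible over $K^\circ$. Each $f_\chi$ is then a $K^\circ$-linear combination of the conjugates of $f$ by the $t_j$. These elements fix $x$, hence $\zeta_x$, and so $|f_\chi(\zeta_x)|\le|f(\zeta_x)|$. With the ultrametric inequality, this gives $|f(\zeta_x)|=\max_\chi|f_\chi(\zeta_x)|$.

Finally, write $x=to$ with $t\in S(K)$. Then $|f_\chi(\zeta_x)|=|\chi(t)|^{-1}|f_\chi(\zeta_o)|$ and $|\chi(t)|=e^{\langle\chi,x-o\rangle}$.
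\end{proof}

\begin{thm}\label{thm:theta}
There is a unique map $\vtheta:\mc B\to G^{\an}$ that sends $x\in A$ to the image of $\eta_x$ and satisfies $\vtheta(gx)=g\vtheta(x)g^{-1}$ for $g\in G(k)$ and $x\in\mc B$. It is continuous.
\end{thm}

\begin{proof}
By Proposition \ref{prop:sup}, the map defined on $A$ is $N(k)$-equivariant, and $U_{a,x}\subset H_x$ fixes $\vtheta(x)$. It is continuous by Lemma \ref{lem:weights} applied to $Y=G$. We conclude by (B3).
\end{proof}

\section{Projecting to pseudo-flag varieties}\label{sect:flag}

For a pseudo-parabolic subgroup $P$, let $q_P:G^{\an}\to(G/P)^{\an}$ be the projection, and put $\vtheta_P=q_P\circ\vtheta$. This is a continuous map. We check that it is equivariant, then compute it on $A$ and at infinity.

\subsection{Equivariance and change of subgroup}

\begin{prop}\label{prop:equivariance}
The map $\vtheta_P$ is $G(k)$-equivariant. If $P'=gPg^{-1}$ with $g\in G(k)$, the equivariant isomorphism $G/P'\to G/P$, $hP'\mapsto hgP$, carries $\vtheta_{P'}$ to $\vtheta_P$.
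\end{prop}

\begin{proof}
Suppose first that $P\supset B$, and let $x\in A$ and $g\in G(k)$. By Lemma \ref{lem:formal}(4), we can write $g=hb$ with $h\in H_x$ and $b\in P(K)$. Then $\eta_xg=\eta_xb$ has the same image as $\eta_x$ in $(G/P)_K^{\an}$. Hence
\begin{equation}\label{eq:right}
q_P(\vtheta(x)g)=\vtheta_P(x).
\end{equation}
For $g'\in G(k)$, it follows that $q_P(\vtheta(g'x)g)=g'q_P(\vtheta(x)g'^{-1}g)=g'\vtheta_P(x)$. Thus $\vtheta_P$ is equivariant, and \eqref{eq:right} holds for every $x\in\mc B$. This identity is the second assertion for $P$. Both assertions follow in general, since every pseudo-parabolic subgroup has a conjugate containing $B$.
\end{proof}

\subsection{A formula on the apartment and at infinity}

From now on we take $P=P_J$, as we may, and we let $X=G/P$, with base point $x_0$. The map $u\mapsto ux_0$ identifies $U=U_G(-\lambda_J)$ with an open subset of $X$, on which $S$ acts by conjugation. The weights of $k[U]$ form the monoid generated by $\Psi=\Phi^+\setminus\ZZ J$.

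\begin{prop}\label{prop:formula}
For $x\in A$, the point $\vtheta_P(x)$ lies over the generic point of $X$. Writing $\|f\|=|f(\vtheta_P(o))|$, which is thus a norm on $k[U]$, we have
$$|f(\vtheta_P(x))|=\max_\chi\|f_\chi\|\,e^{-\langle\chi,x-o\rangle}\qquad(f\in k[U]).$$
\end{prop}

\begin{proof}
By its definition, $\eta_x$ lies over the generic point of the Zariski closure of $H_x$. This closure is a group. It contains every $(U_a)_K$, because $U_{a,x}$ is a non-empty open set of $k$-points of the affine space $U_a$. So it contains $U_K$, and its image in $X_K$ is dense. Therefore the image $\zeta_x\in X_K^{\an}$ of $\eta_x$ lies over the generic point, and in particular in $U_K^{\an}$. For $t\in S(K)\subset P(K)$, the equality $t\eta_x=\eta_{tx}t$ gives $t\cdot\zeta_x=\zeta_{tx}$. Now apply Lemma \ref{lem:weights} with $Y=U$.
\end{proof}

We identify $A$ with $(0,\infty)^\Delta$ through the coordinates $r_a=e^{-\langle a,x-o\rangle}$. More generally, we identify $A_\Theta$ with the set of $r\in[0,\infty)^\Delta$ whose nonzero coordinates are exactly those indexed by $\Theta$. For $\chi=\sum_{a\in\Delta}n_aa$ with $n_a\ge0$, put $r^\chi=\prod_ar_a^{n_a}$, where $0^0=1$. The formula
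\begin{equation}\label{eq:xi}
|f(\xi(r))|=\max_\chi\|f_\chi\|\,r^\chi
\end{equation}
defines a continuous map
$$\xi:[0,\infty)^\Delta=\bigsqcup_{\Theta\subset\Delta}A_\Theta\longrightarrow U^{\an}\subset X^{\an}.$$
Indeed, the right-hand side of \eqref{eq:xi} is continuous in $r$. On the dense subset $A$ it is the multiplicative seminorm $\vtheta_P(r)$, so it is a multiplicative seminorm for all $r$.

For $\Theta\subset\Delta$, let $\Theta^\circ$ be the union of the connected components of $\Theta$ that do not lie in $J$. Let $Y_\Theta$ be the Zariski closure in $X$ of the affine space $U\cap L_\Theta=U_{L_\Theta}(-\lambda_J)$.

\begin{lem}\label{lem:support}
Let $\Theta\subset\Delta$ and $I=\Theta^\circ$.
\begin{enumerate}
\item The weights of $k[U]$ that lie in $\ZZ\Theta$ span $\RR I$.
\item The restriction of $\xi$ to $A_\Theta$ is the projection $A_\Theta\to A_I$ followed by $\xi|_{A_I}$, and $\xi|_{A_I}$ is injective.
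\item The points of $\xi(A_\Theta)$ lie over the generic point of $Y_\Theta$. We have $Y_{\Theta'}\subset Y_\Theta$ if and only if $\Theta'^\circ\subset\Theta^\circ$. In particular, $Y_\Theta=Y_I$.
\item The group $P_\Theta$ stabilises $Y_\Theta$, and $R_\Theta$ acts trivially on it.
\end{enumerate}
\end{lem}

\begin{proof}
1. The weights in question are the sums of elements of $\Psi\cap\ZZ\Theta$. The support of such a root is connected, lies in $\Theta$ and does not lie in $J$, so it lies in $I$. Conversely, each $b\in I$ is the end of a path $a_0,\dots,a_n=b$ without repetition in $\Theta$, with $a_0\notin J$. The sums $a_0+\dots+a_i$ are roots \cite[Chapter VI, \S1.6]{Bou} and belong to $\Psi\cap\ZZ\Theta$. So $b$ lies in the span.

2. For $r\in A_\Theta$, we have $r^\chi\ne0$ exactly when $\chi\in\ZZ\Theta$. By part 1, these nonzero values depend only on $(r_a)_{a\in I}$, and they determine it.

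3. By \eqref{eq:xi}, the kernel of $\xi(r)$ for $r\in A_\Theta$ is $\bigoplus_{\chi\notin\ZZ\Theta}k[U]_\chi$. This is the ideal of the fixed-point scheme $U\cap L_\Theta$ of $\lambda_\Theta$ in $U$, because $\lambda_\Theta$ pairs non-negatively with all weights of $k[U]$. Comparing these ideals with the help of part 1 gives the criterion for inclusion.

4. The product $(U\cap L_\Theta)(P\cap L_\Theta)$ is open in $L_\Theta$, and $R_\Theta\subset P$. So $Y_\Theta$ is the closure of the orbit $P_\Theta x_0$. The subgroup $R_\Theta$ is normal in $P_\Theta$ and fixes $x_0$, so it acts trivially on this orbit and on its closure.
\end{proof}

\section{The closure of the image and its strata}\label{sect:strata}

In this section, we map each building $\mc B_\Theta$ to $X^{\an}$ and show that the translates of the images stratify $\ol{\mc B}_P$. The case $\Theta=\Delta$ gives the remaining assertions about $\vtheta_P$ itself.

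\subsection{Buildings of Levi subgroups}

We let $P_\Theta(k)$ act on $\mc B_\Theta$ through its quotient $L_\Theta(k)$.

\begin{prop}\label{prop:levi}
Let $\Theta\subset\Delta$ and $I=\Theta^\circ$. The map $\xi|_{A_\Theta}$ extends to a continuous $P_\Theta(k)$-equivariant map $\vtheta_\Theta:\mc B_\Theta\to X^{\an}$, whose image $\Sigma_\Theta$ lies over the generic point of $Y_\Theta$. The map $\vtheta_I$ is injective, and $\vtheta_\Theta=\vtheta_I\circ p$, where $p:\mc B_\Theta\to\mc B_I$ is the projection. In particular, $\Sigma_\Theta=\Sigma_I$.
\end{prop}

\begin{proof}
If $x\in A$ has image $x_\Theta\in A_\Theta$, the continuity of $\xi$ gives
$$\xi(x_\Theta)=\lim_{s\to+\infty}\vtheta_P(x+s\lambda_\Theta).$$
For $n\in N(k)\cap L_\Theta(k)$, we have $n(x+s\lambda_\Theta)=nx+s\lambda_\Theta$. For $a\in\Phi_{\nd}\cap\ZZ\Theta$, the group $U_{a,x}$ fixes every $x+s\lambda_\Theta$. As $\vtheta_P$ is equivariant, (B5) and (B3) for $L_\Theta$ provide a continuous $L_\Theta(k)$-equivariant extension $\vtheta_\Theta$. By Lemma \ref{lem:support}(3) and (4), its image lies over the generic point of $Y_\Theta$ and is fixed pointwise by $R_\Theta(k)$. So $\vtheta_\Theta$ is $P_\Theta(k)$-equivariant.

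Any two points of $\mc B_\Theta$ lie in a translate of $A_\Theta$, so Lemma \ref{lem:support}(2) shows that $\vtheta_\Theta$ and $p$ have the same fibres. Hence $\vtheta_\Theta$ is $p$ followed by an injection. This injection is $L_I(k)$-equivariant and agrees with $\xi$ on $A_I$, so it is $\vtheta_I$.
\end{proof}

Note that $\vtheta_\Delta=\vtheta_P$, so that $\ol{\mc B}_P=\ol{\Sigma_\Delta}$.

\subsection{Compactness and embedding}

\begin{prop}\label{prop:topology}
For each $\Theta\subset\Delta$, the closure of $\Sigma_\Theta$ in $X^{\an}$ is compact, and
\begin{equation}\label{eq:closure}
\ol{\Sigma_\Theta}=\bigcup_{\Theta'\subset\Theta}L_\Theta(k)\,\Sigma_{\Theta'}.
\end{equation}
If $I=I^\circ$, then $\Sigma_I$ is open in its closure, and $\vtheta_I:\mc B_I\to\Sigma_I$ is a homeomorphism.
\end{prop}

\begin{proof}
By (B4) for $L_\Theta$, there is a compact set $C\subset L_\Theta(k)$ with $\mc B_\Theta=C\cdot(0,1]^\Theta$. Here and below, the coordinates outside $\Theta$ are zero. The map
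$$\pi:C\times[0,1]^\Theta\to X^{\an},\qquad(c,r)\mapsto c\,\xi(r),$$
is continuous from a compact space to a Hausdorff space, hence closed. It sends the dense subset $D=C\times(0,1]^\Theta$ onto $\Sigma_\Theta$. So its image is $\ol{\Sigma_\Theta}$, which is therefore compact and contained in the right-hand side of \eqref{eq:closure}. Conversely, $\ol{\Sigma_\Theta}$ is stable under $L_\Theta(k)$, and it contains $\xi(A_{\Theta'})$ for each $\Theta'\subset\Theta$ by continuity of $\xi$. This proves \eqref{eq:closure}.

Now take $\Theta=I=I^\circ$. If $(c,r)\notin D$, then $r\in A_{\Theta'}$ for some $\Theta'\subsetneq I$. By Lemma \ref{lem:support}, the point $\pi(c,r)$ then lies over the proper closed subset $cY_{\Theta'}$ of $Y_I$, so it is not in $\Sigma_I$. Thus $\pi^{-1}(\Sigma_I)=D$. The complement of $\Sigma_I$ in its closure is therefore the image of a compact set, and $\Sigma_I$ is open in its closure.

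It also follows that the restriction $\pi:D\to\Sigma_I$ is a closed continuous surjection, hence a quotient map. Its composite with $\vtheta_I^{-1}$ is the continuous map $(c,r)\mapsto cr$ from $D$ to $\mc B_I$. So $\vtheta_I^{-1}$ is continuous.
\end{proof}

\subsection{Indexing the strata}

For $I=I^\circ$, put $\hat I=I\sqcup(J\cap I^\perp)$, where $I^\perp$ is the set of simple roots orthogonal to $I$. The sets $\hat I$ are the types of the $J$-relevant subgroups.

\begin{lem}\label{lem:stabiliser}
Let $I=I^\circ$. Then $\hat I$ is the largest subset $\Theta\subset\Delta$ with $\Theta^\circ=I$, and the stabiliser of $Y_I$ in $G(k)$ is $P_{\hat I}(k)$.
\end{lem}

\begin{proof}
A subset $\Theta$ satisfies $\Theta^\circ=I$ exactly when it contains $I$ and $\Theta\setminus I$ is contained in $J$ and orthogonal to $I$. This is the first assertion.

The stabiliser of $Y_I=Y_{\hat I}$ contains $P_{\hat I}(k)$, so it is $P_\Theta(k)$ for some $\Theta\supset\hat I$. Then $Y_I$ contains $(U\cap L_\Theta)(k)\,x_0$, which is Zariski-dense in $Y_\Theta$. By Lemma \ref{lem:support}(3), we get $\Theta^\circ\subset I$. The reverse inclusion holds because $\Theta\supset I$. So $\Theta^\circ=I$, and $\Theta=\hat I$.
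\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Theorem \ref{thm:theta} and Proposition \ref{prop:equivariance} give part 1, and show that $\ol{\mc B}_P$ depends only on the conjugacy class of $P$. It is compact by Proposition \ref{prop:topology}. By Proposition \ref{prop:levi}, the map $\vtheta_P=\vtheta_\Delta$ is injective if and only if $\Delta^\circ=\Delta$, that is, if and only if $P$ is of non-degenerate type. In that case it is a homeomorphism onto its image, by Proposition \ref{prop:topology}. This proves part 2.

For a $J$-relevant subgroup $Q=gP_{\hat I}g^{-1}$ with $g\in G(k)$, set
$$\Sigma(Q)=g\Sigma_I,\qquad Y(Q)=gY_I.$$
These are well defined. Indeed, $Q$ determines $I=\hat I^\circ$, and it determines $g$ up to right multiplication by $P_{\hat I}(k)$, a group which stabilises $\Sigma_I=\Sigma_{\hat I}$ and $Y_I$. By construction, $g'\Sigma(Q)=\Sigma(g'Qg'^{-1})$ for all $g'\in G(k)$.

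Every point of $\Sigma(Q)$ lies over the generic point of $Y(Q)$. By Lemma \ref{lem:stabiliser}, this variety determines $Q(k)$, hence $Q$. So the sets $\Sigma(Q)$ are pairwise disjoint, and the stabiliser of $\Sigma(Q)$ is exactly $Q(k)$.

Each translate of a set $\Sigma_\Theta=\Sigma_{\Theta^\circ}$ is one of the $\Sigma(Q)$. So \eqref{eq:closure} shows that the $\Sigma(Q)$ partition $\ol{\mc B}_P=\ol{\Sigma_\Delta}$, and that the closure of each is a union of such sets. They are locally closed by Proposition \ref{prop:topology}.

Finally, $\mc B_I$ is by definition $\mc B_J(P_{\hat I}/R_{\hat I},k)$. The homeomorphism $\vtheta_I:\mc B_I\to\Sigma_I$ is $P_{\hat I}(k)$-equivariant, because $\vtheta_{\hat I}=\vtheta_I\circ p$ and the surjection $p$ are. Transporting it by $g$ completes the proof of part 3.
\end{proof}

\begin{rmk}
If $G$ is split reductive, $\vtheta_P$ is the map of \cite{Ber,RTW}. Indeed, $H_x$ is then generated by the $K^\circ$-points of the root groups of the Chevalley model attached to $x$. It acts transitively on the closed points of the special fibre of the flag scheme of that model. The $H_x$-fixed point $\zeta_x$ must therefore reduce to the generic point of this fibre, which characterises it.

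In general we make no comparison with the map constructed in \cite[\S2.2]{Cha}, and Theorem \ref{main} does not call for one. Such a comparison would have to allow for the fact that parahoric models of pseudo-split groups need not commute with ramified base change. For example, take $k=\FF_4((s^6))$, $k'=\FF_4((s^3))$, $\ell=\FF_4((s^2))$ and $G=\mathrm R_{k'/k}(\SL_2)$. The $\ell^\circ$-points of the standard parahoric model over $k^\circ$ form the group $\SL_2(\FF_4[[s^2,s^3]])$, whereas the standard parahoric subgroup of $G(\ell)$ is $\SL_2(\FF_4[[s]])$.
\end{rmk}

\section{Appendix: Why only a factor of the building appears}

We show here that $\mc B_J$ cannot be replaced by $\mc B$ in Theorem \ref{main}(3), even if one is allowed to change $\vtheta_P$.

Let $G=\SL_3$, $\Delta=\{a,b\}$ and $J=\{a\}$. Then $P$ is of non-degenerate type and $G/P$ is a projective plane. The $J$-relevant types are $\Delta$, $\{b\}$ and $\{a\}$, corresponding to $I=\Delta$, $\{b\}$ and $\emptyset$. By Theorem \ref{main}, the strata of type $\{b\}$ are trees and those of type $\{a\}$ are points. The full buildings of the Levi subgroups are trees in both cases.

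\begin{prop}
For these $G$ and $J$, the $G(k)$-set $\bigsqcup_Q\mc B(Q/\mc R_{us,k}(Q),k)$, indexed by the $J$-relevant subgroups, carries no compact Hausdorff topology for which $G(k)$ acts by homeomorphisms.
\end{prop}

\begin{proof}
Suppose that it does, and let $y$ be a cluster point of the sequence $(o+n\lambda_\emptyset)_{n\ge0}$ in $\mc B$. Each element of the upper unitriangular group $R_\emptyset(k)$ fixes all but finitely many terms of this sequence, so it fixes $y$. Hence $R_\emptyset(k)\subset Q(k)$, where $Q$ indexes the piece containing $y$. This forces $Q=P_\Theta$ for some $\Theta$, and $\Theta\ne\emptyset$ because $Q$ is $J$-relevant. For $c\in\Theta$, the unbounded group $U_c(k)$ then fixes the point $y$ of $\mc B(L_\Theta,k)$. This is impossible, since point stabilisers in $L_\Theta(k)$ are compact modulo the centre.
\end{proof}

The discrepancy with \cite[\S4.3]{Cha} arises where the apartment of a Levi subgroup and a façade of $A$ are taken to have the same dimension. The façade is the quotient of $A$ by the span of a cone, while the apartment is the quotient by the span of the core of that cone. The two spans differ when $J\cap I^\perp$ is non-empty.

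\end{document}
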